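\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cZ{\mathcal{Z}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\codim}{codim}

\title{Large spaces of matrices of constant rank from abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

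\begin{document}

\begin{abstract}
We ask how large a linear space of $a\times a$ matrices of constant rank $r$ can be, if it is not contained in a compression space of singular matrices. Such spaces do not exist for $r\le a/2$. We prove that for large $a$ and $(\frac12+\eps)a\le r\le a-2$, their maximal dimension has the order of magnitude $a-r$, and that it is at least $a-r+1$ when $r\ge \frac{11}{12}a$. The construction uses very general abelian varieties. It turns any matrix of linear forms into matrices of constant rank with nearly the same proportions, whose number of variables is proportional to their size. We also find the asymptotics of the least rank of a Steiner bundle that comes from a matrix of constant rank.
\end{abstract}

\maketitle

How large can a linear space of complex matrices be, if all its nonzero elements have the same rank? Following work of Sylvester \cite{Syl}, Westwick \cite{Wes} proved that for $a\times a$ matrices of rank $r$, the maximal dimension $l(r,a)$ satisfies
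\begin{equation}\label{westwick}
a-r+1\le l(r,a)\le 2(a-r)+1.
\end{equation}
For symmetric matrices of even rank the answer is $a-r+1$, by a theorem of Ilic and Landsberg \cite{IL}. We refer to \cite{EM} for further results on $l(r,a)$.

The lower bound in \eqref{westwick} is realized by rectangular matrices of maximal rank, completed with zeroes. In the language of Eisenbud and Harris \cite{EH} these are \emph{compression spaces}: their rank is explained by a block of zeroes. The interest of the subject lies in spaces which are singular for less obvious reasons. Call a space of square matrices \emph{semistable} if there is no subspace of the source that all its elements send into a fixed subspace of smaller dimension. Equivalently, it is not contained in any compression space of singular matrices. We denote by $\sigma(r,a)$ the maximal dimension of a semistable space of $a\times a$ matrices of constant rank $r$.

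Semistable spaces exist only for $r>a/2$ \cite{FR,DM}, and the Koszul maps $\wedge^p\CC^{2p+1}\ra\wedge^{p+1}\CC^{2p+1}$ show that $r/a$ can be arbitrarily close to $\frac12$ \cite{DM}. Many other spaces of constant rank have been obtained from instanton bundles \cite{BFM}, truncated modules \cite{BFL}, representation theory \cite{LM} and syzygy bundles \cite{MMR,MaMR}. Nevertheless, when $r/a$ stays away from $1$, the largest semistable spaces that we know of in the literature have dimension of order $\log a$, whereas \eqref{westwick} allows a dimension of order $a$. Our main result is that the upper bound gives the true order of magnitude.

\begin{theorem}\label{main}
Let $a-r\ge 2$.
\begin{enumerate}
\item For every $\eps>0$ there exist $\delta>0$ and $a_0$ such that, whenever $a\ge a_0$ and $r\ge(\frac12+\eps)a$,
$$\delta\,(a-r)\le\sigma(r,a)\le 2(a-r)+1.$$
\item If $r\ge\frac{11}{12}a$, then $\sigma(r,a)\ge a-r+1$.
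\end{enumerate}
\end{theorem}

Corank one has to be excluded, since $l(a-1,a)=2$ for even $a$ \cite{Syl}, and pencils are compression spaces. For symmetric matrices we get an exact value: if $a$ and $r$ are even and $r\ge 11(a-r)+44$, the maximal dimension of a semistable space is $a-r+1$ (Corollary \ref{symmetric}).

\medskip
Behind Theorem \ref{main} is a general principle: up to scaling, every matrix of linear forms can be approximated by matrices of constant rank, with a number of variables proportional to their size. We denote by $\rk$ the generic rank and by $\ncrk$ the noncommutative rank, which is the least rank of a compression space containing the given space. A square matrix is semistable when its noncommutative rank equals its size.

\begin{theorem}\label{general}
Let $\Phi$ be any matrix of linear forms in $g\ge 2$ variables, of size $a\times b$, and let $\eps>0$. There is a positive integer $C$ with the following property. For every $n\ge g$, and $m=C(n+1)$, there exists a matrix $M$ of linear forms in $n+1$ variables, of size $ma\times mb$ and of constant rank, such that
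$$|\rk M-m\rk\Phi|\le\eps m \qquad\text{and}\qquad \ncrk M\ge m\ncrk\Phi .$$
\end{theorem}

A matrix of constant rank in $n+1$ variables is a morphism $\cO_{\PP^n}^{\oplus a}\ra\cO_{\PP^n}(1)^{\oplus b}$ whose image $\cE$ is a subbundle. The bundles that occur are those for which $\cE$ and $\cE^\vee(1)$ are both globally generated. Manivel and Mir\'o-Roig \cite{MMR}, whose paper is our starting point, used this correspondence to classify indecomposable matrices of constant rank at most six; rank seven is treated in \cite{MaMR}. Such bundles are uniform, and are expected to be scarce when the rank is small compared with $n$. Our construction shows that this scarcity ends when the rank is linear in $n$. For instance, if $Q$ is the quotient bundle, the intermediate cohomology of $\wedge^pQ$ lies in degree $n-p$, and its rank is $\binom np$. A much smaller rank is enough:

\begin{theorem}\label{cohomology}
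For every $p\ge1$ there is a constant $C_p$ such that, for all $n>p$, there is an indecomposable vector bundle $\cE$ on $\PP^n$ of rank at most $C_pn$, with $\cE$ and $\cE^\vee(1)$ globally generated and $H^{n-p}(\cE(p-n-1))\ne0$.
\end{theorem}

The order of magnitude is optimal, because uniform bundles of rank less than $n$ split \cite[Ch.~I, Theorem 3.2.3]{OSS}. In one case we can also determine the constants. Recall that a Steiner bundle of rank $e$ and first Chern class $c$ is a bundle with a resolution
\begin{equation}\label{steiner}
0\ra\cO_{\PP^n}(-1)^{\oplus c}\ra\cO_{\PP^n}^{\oplus e+c}\ra\cE\ra0 .
\end{equation}
A central question in \cite{MMR} is to decide when $\cE^\vee(1)$ is globally generated. Ellia and Hirschowitz proved that this holds for the general Steiner bundle if $c\ge4$ and $e\ge\frac{n+1}{2}c+1$ (see \cite{ElH} and \cite[\S2.2]{MMR}). Let $e(n,c)$ be the least rank for which it holds for \emph{some} Steiner bundle.

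\begin{theorem}\label{steinertheorem}
For $c\ge 2n+2$ one has $e(n,c)\le c+22\sqrt{(n+1)c}$. Moreover, suppose that $n\ra\infty$, and that either $c/n\ra\infty$, or $c=2\mu^2(n+1)$ with $\mu$ a positive integer. Then
$$e(n,c)-c\;\sim\; n+\sqrt{8nc}.$$
\end{theorem}

Our method is to substitute, for the $g$ variables of $\Phi$, sections of an ample line bundle $\cL$ on a variety of dimension $g$. The rank of the resulting map on global sections does not change as long as these sections form a regular sequence. So we need a linear space of $g$-tuples of sections, \emph{all} of whose nonzero elements are regular sequences, and whose dimension is a fixed proportion of $h^0(\cL)$. We show that such spaces exist on very general abelian varieties of type $(1,\ldots,1,N)$.

Several ideas come from earlier work. That syzygies yield spaces of bounded rank goes back to \cite{EH}. Koszul complexes of a rank two bundle, all of whose sections vanish in codimension two, appear on K3 surfaces of Picard number one in the work of Voisin \cite{Voi} and of Aprodu, Farkas, Raicu and Weyman \cite{AFRW}. The divisibility of degrees on abelian varieties of type $(1,\ldots,1,N)$ was exploited by Koll\'ar \cite{Kol}; see also \cite{DHS}. For exact linear complexes like those behind Theorem \ref{cohomology}, lower bounds that are linear in $n$ are found in \cite{LP,Yang}.

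We do not close the gap between the two bounds in \eqref{westwick}, and we make no claim that the constants $\delta$ and $\frac{11}{12}$ are optimal. After a section of preliminaries, we construct our spaces of regular sequences in Section 2, and deduce Theorems \ref{general} and \ref{cohomology} in Section 3. Theorem \ref{main} is proved in Section 4, and Theorem \ref{steinertheorem} in Section 5.

\section{Preliminaries}

\subsection{Generalities}
We work over $\CC$. A matrix of linear forms of size $a\times b$ in $n+1$ variables is a linear map $M:V\ra\Hom(A,B)$, where $V,A,B$ have dimensions $n+1,a,b$. It has constant rank $r$ if $M(x)$ has rank $r$ for every $x\ne0$. When $r>0$ the map $M$ is then injective, so that $M(V)$ is a space of matrices of dimension $n+1$. The associated bundle $\cE$ on $\PP^n=\PP(V)$ is the image of $A\otimes\cO_{\PP^n}\ra B\otimes\cO_{\PP^n}(1)$.

The $a'\times r$ matrices of rank smaller than $r$ have codimension $a'-r+1$. Since $\PP^n$ has dimension $n$, counting parameters gives the following standard fact.

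\begin{lemma}\label{generation}
Suppose that $M$ has constant rank $r$, and that $a'\ge r+n$. If $\iota:\CC^{a'}\ra A$ and $\pi:B\ra\CC^{a'}$ are general linear maps, then for every $x\neq0$ the map $\iota$ surjects onto $A/\ker M(x)$, and $\pi$ is injective on the image of $M(x)$. In particular $\pi M\iota$ has constant rank $r$.
\end{lemma}

\subsection{Noncommutative rank}
We define
$$\ncrk M=\min\big\{\codim A'+\dim B' \;:\; M(x)A'\subset B'\ \text{ for all } x\in V\big\},$$
the minimum being taken over subspaces $A'\subset A$ and $B'\subset B$. This number is invariant under transposition. It is lower semicontinuous in $M$, because Grassmannians are complete. We will use two known results.
\begin{itemize}
\item (Fortin--Reutenauer \cite{FR}.) The number $\ncrk M$ is the rank of $M$ over the free skew field generated by the variables. Consequently, if $a'\le\ncrk M$, then $M$ has a semistable submatrix of size $a'\times a'$.
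\item (Derksen--Makam \cite{DM}.) The Koszul matrix $\wedge^p\CC^{2p+1}\ra\wedge^{p+1}\CC^{2p+1}$ is semistable. Its size is $\binom{2p+1}{p}$ and its rank is $\frac{p+1}{2p+1}\binom{2p+1}{p}$.
\end{itemize}

\begin{lemma}\label{ncrk}
Composing with constant linear maps, on either side, does not increase the noncommutative rank. For two matrices in the same variables,
$$\ncrk(M_1\oplus M_2)=\ncrk M_1+\ncrk M_2.$$
\end{lemma}

\proof For the first claim, take the preimage of $A'$ and the image of $B'$. In the second one the inequality $\le$ is clear. Conversely, suppose that $M_1\oplus M_2$ sends $A'\subset A_1\oplus A_2$ into $B'\subset B_1\oplus B_2$. Then $M_1$ sends $A'\cap A_1$ into $B'\cap B_1$, and $M_2$ sends the projection of $A'$ to $A_2$ into the projection of $B'$ to $B_2$. The dimensions of these spaces add up to those of $A'$ and $B'$. \qed

\subsection{Extracting submatrices}
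The next statement frees us from having to construct matrices of exactly the required size and rank.

\begin{prop}\label{extract}
Let $M$ be a matrix of constant rank $r_1$ in $n+1$ variables, and let $k$ be an integer with $n\le k\le\ncrk M-r_1$. Then
$$\sigma(r,r+k)\ge n+1\qquad\text{for every } r\ge \max(r_1,1).$$
\end{prop}

\proof The tautological matrix $V\ra\Hom(\CC,V)$ has constant rank one and noncommutative rank one. After adding $r-r_1$ copies of it to $M$, we may suppose by Lemma \ref{ncrk} that $M$ has constant rank $r$ and $\ncrk M\ge r+k$. Consider the square matrices $\pi M\iota$ of size $r+k$. One of them is semistable by the theorem of Fortin and Reutenauer, hence so is the general one. The general one also has constant rank $r$, by Lemma \ref{generation}. \qed

\section{Regular sequences on abelian varieties}

\subsection{Degrees of subvarieties}
Let $Y=\CC^g/\Lambda$ be an abelian variety of dimension $g\ge2$, with an ample line bundle $\cL$ of type $(1,\ldots,1,N)$. Our reference for what follows is \cite{BL}. The class $\ell=c_1(\cL)$ is an alternating form on $\Lambda$. In a suitable basis $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ it reads
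$$\ell=\alpha_1^\vee\wedge\beta_1^\vee+\cdots+\alpha_{g-1}^\vee\wedge\beta_{g-1}^\vee+N\,\alpha_g^\vee\wedge\beta_g^\vee .$$
We have $h^0(\cL)=N$ and $\ell^g=g!\,N$. The translations that preserve the isomorphism class of $\cL$ form the group $K=\Lambda'/\Lambda$, where $\Lambda'$ is generated by $\Lambda$, $\alpha_g/N$ and $\beta_g/N$.

We always suppose that $(Y,\cL)$ is \emph{very general}. By Mattuck's theorem (\cite{Mat}, \cite[Theorem 17.4.1]{BL}), every Hodge class in $H^{2i}(Y,\QQ)$ is then a rational multiple of $\ell^i$.

The degree of an irreducible subvariety $Z$ is $\deg Z=\ell^{\dim Z}\cdot Z>0$. The degree of a closed subset is the sum of the degrees of all its irreducible components. We let
$$q=(g-1)!,\qquad \kappa=(q+1)^{g-1}.$$
These two numbers do not depend on $N$, and $\kappa>q^2$.

\begin{lemma}\label{degrees}
Let $T\subset Y$ be a nonempty closed subset of pure codimension $i$, with $0<i<g$. Then $[T]$ is a positive integral multiple of $\ell^i/i!$, and $\deg T\ge gN$. If moreover $T$ is invariant under $K$, then $\deg T\ge gN^2$.
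\end{lemma}

\proof Write $[T]=\nu\,\ell^i/i!$, with $\nu$ a positive rational number. The value of this integral class on $(\alpha_1,\beta_1,\ldots,\alpha_i,\beta_i)$ is $\nu$, so $\nu$ is an integer. Moreover
$$\deg T=\nu\,\frac{g!}{i!}\,N\ge \nu gN.$$
If $T$ is invariant under $K$, it is the preimage of a closed subset by the \'etale cover $Y\ra\CC^g/\Lambda'$. So $[T]$ takes integral values on $\Lambda'$. Its value on
$(\alpha_1,\beta_1,\ldots,\alpha_{i-1},\beta_{i-1},\alpha_g/N,\beta_g/N)$
is $\nu/N$, hence $\nu\ge N$. \qed

\medskip
Thus every subvariety of positive dimension has a degree comparable to that of $Y$ itself. B\'ezout's inequality turns this into a bound on numbers of components.

\begin{lemma}\label{bezout}
The common zero set of any family of sections of $\cL$ has degree at most $g!\,N$. It has at most $q$ irreducible components of positive dimension.
\end{lemma}

\proof Let $D\in|\cL|$, and let $Z$ be an irreducible subvariety. Either $Z\subset D$, or $Z\cap D$ is the support of an effective cycle of degree at most $\deg Z$. Therefore intersecting a closed subset with $D$ does not increase its degree. Starting from $Y$, we get the first claim. The second follows from Lemma \ref{degrees}, since $g!\,N=q\cdot gN$. \qed

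\subsection{Conditions imposed on sections}
For a closed subset $T\subset Y$, let $\rho(T)$ be the codimension in $H^0(\cL)$ of the space of sections that vanish on $T$. This function is increasing and subadditive in $T$, it is invariant under translation by $K$, and $\rho(Y)=N$. Let $\widehat T\supset T$ be the common zero set of the sections that vanish on $T$. Then $\rho(\widehat T)=\rho(T)$, and Lemma \ref{bezout} applies to $\widehat T$. The following estimate is the key point of the paper.

\begin{prop}\label{conditions}
Suppose that $N\ge\kappa$. Then every irreducible subvariety $Z\subset Y$ of positive dimension satisfies $\rho(Z)\ge N/\kappa$.
\end{prop}

\proof We claim that if $0<\dim Z<g$, there is an irreducible subvariety $Z'$ such that
$$\dim Z'>\dim Z\qquad\text{and}\qquad\rho(Z')\le(q+1)\rho(Z).$$
Applying this at most $g-1$ times, we reach $Y$ and obtain $N\le\kappa\,\rho(Z)$.

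If $Z$ is not a component of $\widehat Z$, we take for $Z'$ a component of $\widehat Z$ that contains it. Otherwise $\deg Z\le g!\,N$ by Lemma \ref{bezout}. The union of the translates of $Z$ by $K$ has degree at least $gN^2$ by Lemma \ref{degrees}. So the number of distinct translates is at least $N/q$, which is bigger than $q$. Let $T$ be the union of $q+1$ of them. By Lemma \ref{bezout} they cannot all be components of $\widehat T$. Hence one of them is strictly contained in a component $Z'$ of $\widehat T$, and
$$\rho(Z')\le\rho(\widehat T)=\rho(T)\le(q+1)\rho(Z).$$
This proves the claim. \qed

\begin{remark}
Nothing similar holds for the powers of a fixed ample line bundle. On $\PP^g$, for instance, a line imposes only $d+1$ conditions on the $\binom{d+g}{g}$ forms of degree $d$. It is essential that the variety changes with $N$.
\end{remark}

\subsection{Linear spaces of regular sequences}
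We say that a tuple $s=(s_1,\ldots,s_g)$ in $H^0(\cL)^{\oplus g}$ is \emph{regular} if its zero set $Z(s_1,\ldots,s_g)$ is finite.

\begin{prop}\label{regular}
Suppose that $g\le n+1\le N/\kappa$, and let $V\subset H^0(\cL)^{\oplus g}$ be a general subspace of dimension $n+1$. Then every nonzero element of $V$ is regular, and $V$ generates $\cL^{\oplus g}$ at the general point of $Y$.
\end{prop}

\proof The tuples that are not regular form a cone. It is contained in the union, for $1\le i\le g$, of the locally closed sets
$$\Sigma_i=\big\{s\;:\;\dim Z(s_1,\ldots,s_{i-1})\le g-i+1,\quad \dim Z(s_1,\ldots,s_i)>g-i\big\}.$$
If $s\in\Sigma_i$, then $s_i$ vanishes on a component of $Z(s_1,\ldots,s_{i-1})$ of dimension $g-i+1>0$. By Proposition \ref{conditions}, once the other sections are fixed, this confines $s_i$ to a finite union of linear subspaces of codimension at least $N/\kappa$. So our cone has codimension at least $N/\kappa$, and a general subspace of dimension $n+1\le N/\kappa$ meets it only at the origin.

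Now fix a point where some section of $\cL$ does not vanish. Since $n+1\ge g$, a general $V$ generates $\cL^{\oplus g}$ at that point, hence on a dense open subset. \qed

\section{Matrices of constant rank via multiplication of sections}

\subsection{A family of free modules}\label{modules}
Fix a nontrivial line bundle $\cP\in\mathrm{Pic}^0(Y)$. It has no cohomology at all. For $t\neq0$, the line bundle $\cL^t\otimes\cP$ is either ample or anti-ample. Hence
\begin{equation}\label{vanishing}
H^j(Y,\cL^t\otimes\cP)=0\qquad\text{for } 0<j<g \text{ and all } t\in\ZZ.
\end{equation}
Let $W_t=H^0(Y,\cL^t\otimes\cP)$ and $W=\bigoplus_tW_t$. Then $\dim W_t=Nt^g$ for $t\ge0$, while $W_t=0$ for $t<0$. Any $s\in H^0(\cL)^{\oplus g}$ makes $W$ a graded module over $S=\CC[y_1,\ldots,y_g]$, the variable $y_i$ acting as multiplication by $s_i$.

\begin{lemma}\label{free}
If $s$ is regular, $W$ is a free $S$-module.
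\end{lemma}

\proof Fix $t$, and consider the Koszul complex of $s$ with terms $\cK_i=\wedge^i\CC^g\otimes\cL^{t-i}\otimes\cP$. It is exact in positive degrees, since $Y$ is smooth and $s$ vanishes in codimension $g$. Let $\cZ_i$ be the kernel of $\cK_i\ra\cK_{i-1}$. Then $\cZ_g=0$, and for $1\le i\le g-1$ we have exact sequences
$$0\ra\cZ_{i+1}\ra\cK_{i+1}\ra\cZ_i\ra0.$$
By \eqref{vanishing} and descending induction on $i$, we get $H^j(\cZ_i)=0$ for $1\le j\le i$. In particular $H^1(\cZ_2)=0$, so that $H^0(\cK_2)\ra H^0(\cK_1)\ra H^0(\cK_0)$ is exact. As this holds for all $t$, we have $\mathrm{Tor}_1^S(W,\CC)=0$. A graded module that is bounded below and has this property is free. \qed

\subsection{The construction}
Let $\Phi:\CC^j\ra\Hom(A,B)$ be a matrix of linear forms, and let $V$ be a subspace of $H^0(\cL)^{\oplus j}$. For $t\ge1$ and $s\in V$, substituting $s_1,\ldots,s_j$ for the variables gives a linear map
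$$M_t(s)=\Phi(s_1,\ldots,s_j):A\otimes W_t\lra B\otimes W_{t+1}.$$
It depends linearly on $s$, so $M_t$ is a matrix of linear forms on $V$. We first bound its noncommutative rank; here $j$ need not be equal to $g$.

\begin{lemma}\label{evaluation}
If $V$ generates $\cL^{\oplus j}$ at the general point of $Y$, then
$$\ncrk M_t\ge Nt^g\ncrk\Phi.$$
\end{lemma}

\proof Let $U$ be a dense open subset on which $V$ generates $\cL^{\oplus j}$. No nonzero element of $W_t$ vanishes on $U$. So there is a set $\Gamma\subset U$ of $Nt^g$ points such that, after trivializing $\cL$ and $\cP$ over $\Gamma$, the evaluation map $W_t\ra\CC^\Gamma$ is an isomorphism. Identify $A\otimes W_t$ with $A\otimes\CC^\Gamma$ in this way, and compose $M_t$ with the evaluation map $B\otimes W_{t+1}\ra B\otimes\CC^\Gamma$. The result is the block diagonal matrix
$$s\longmapsto\bigoplus_{\xi\in\Gamma}\Phi(s(\xi)).$$
For each $\xi\in\Gamma$ the map $s\mapsto s(\xi)$ from $V$ to $\CC^j$ is surjective, so each block has the same noncommutative rank as $\Phi$. We conclude by Lemma \ref{ncrk}. \qed

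\medskip
Now suppose that $j=g$. Let $I$ be the image of the morphism of graded modules $\Phi:A\otimes S\ra B\otimes S(1)$. Its Hilbert series is $\varphi(z)/(1-z)^g$, where $\varphi(z)=\sum_i\varphi_iz^i$ is a polynomial with integer coefficients, and $\varphi(1)=\rk\Phi$. The integers
$$u_t=\sum_{i\le t}\varphi_i\,(t-i)^g$$
depend only on $\Phi$ and $t$, and
\begin{equation}\label{limit}
\lim_{t\ra\infty}u_t/t^g=\rk\Phi .
\end{equation}

\begin{prop}\label{construction}
Let $\Phi$ have size $a\times b$, in $g\ge2$ variables. Let $t\ge1$ and $g\le n+1\le N/\kappa$. Then there is a matrix of linear forms in $n+1$ variables, of size $Nt^ga\times N(t+1)^gb$, of constant rank $Nu_t$, and of noncommutative rank at least $Nt^g\ncrk\Phi$.
\end{prop}

\proof Choose $V$ as in Proposition \ref{regular}, and consider $M_t$. For $s\in V$ nonzero, $M_t(s)$ is the part of degree $t$ of
$$\Phi\otimes_SW:A\otimes W\lra B\otimes W(1).$$
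By Lemma \ref{free} the module $W$ is free. So the image of this morphism is $I\otimes_SW$, and its Hilbert series is $\varphi(z)\sum_t(\dim W_t)z^t$. Hence $M_t(s)$ has rank $Nu_t$, whatever $s\ne0$ is. The last claim is Lemma \ref{evaluation}. \qed

\medskip\noindent\emph{Proof of Theorem \ref{general}.}
We may suppose that $\Phi\neq0$. If $\rk\Phi=\min(a,b)$, the statement is elementary. Indeed, a general matrix of size $ma\times mb$ in $n+1$ variables has constant maximal rank when $a\neq b$ and $m\ge n$. When $a=b$, the statement follows from Theorem \ref{main}(2), which is proved independently in \S\ref{surfaces}: we take $m=C(n+1)$ with $C\ge\max(12,1/\eps)$, and a semistable matrix of size $ma$ and constant rank $ma-n$ in $n+1$ variables, as constructed there.

So suppose that $\rk\Phi<\min(a,b)$. By \eqref{limit} we can fix $t$ such that
$$|u_t-t^g\rk\Phi|\le\eps t^g\qquad\text{and}\qquad u_t<t^gb.$$
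Let $N=\kappa(n+1)$ and $m=Nt^g$, so that $C=\kappa t^g$. Proposition \ref{construction} gives a matrix $M_t$ with all the required properties, except that its target is too big. We compose it with a general projection $\pi$ onto $\CC^{mb}$. Since $mb-Nu_t\ge N\ge n$, the rank is unchanged and still constant, by Lemma \ref{generation}. Since $M_t$ has a semistable submatrix of size $m\ncrk\Phi\le mb$, the inequality $\ncrk(\pi M_t)\ge m\ncrk\Phi$ holds for one projection, hence for the general one. \qed

\subsection{Koszul complexes}
Lemma \ref{free} applies to complexes as well as to single matrices. Let $p\ge1$ and $n>p$. Take $g=p+1$ and $N=\kappa(n+1)$, and choose $V$ as in Proposition \ref{regular}. The Koszul complex of a free $S$-module is exact in positive homological degrees. So for every nonzero $s\in V$, wedge product with $s$ defines an exact sequence
$$0\ra W_1\ra\CC^{g}\otimes W_2\ra\cdots\ra\wedge^{p}\CC^{g}\otimes W_{p+1}\ra\wedge^{p+1}\CC^{g}\otimes W_{p+2}.$$
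We deduce:

\begin{prop}\label{complex}
For $n>p\geq 1$ there is a complex on $\PP^n$,
$$0\ra\cO_{\PP^n}(-p)^{\oplus b_0}\ra\cO_{\PP^n}(-p+1)^{\oplus b_1}\ra\cdots\ra\cO_{\PP^n}^{\oplus b_p}\ra\cO_{\PP^n}(1)^{\oplus b_{p+1}},$$
which is exact on every fiber, with $b_i=\kappa\binom{p+1}{i}(i+1)^{p+1}(n+1)$. Here $\kappa=(p!+1)^p$ does not depend on $n$.
\end{prop}

\noindent\emph{Proof of Theorem \ref{cohomology}.}
All the maps in this complex have constant rank. The image $\cE$ of the last one has rank at most $b_{p+1}$, and both $\cE$ and $\cE^\vee(1)$ are globally generated. Twist the resolution of $\cE$ by $\cO_{\PP^n}(p-n-1)$. All its terms become acyclic except the first one, and therefore
$$H^{n-p}(\cE(p-n-1))\simeq H^n(\cO_{\PP^n}(-n-1))^{\oplus b_0}\ne0.$$
Some indecomposable summand of $\cE$ has the same nonvanishing property, and global generation is inherited by summands. \qed

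\section{Semistable spaces of constant rank}

\subsection{Abelian surfaces and small corank}\label{surfaces}
On a surface the estimates of Section 2 can be replaced by an exact count.

\begin{prop}\label{eleven}
Suppose that $3\le n+1\le 2N-2$. There is a matrix of linear forms in $n+1$ variables, of constant rank $11N$ and noncommutative rank $12N$.
\end{prop}

\proof Let $(Y,\cL)$ be a very general abelian surface of type $(1,N)$. By Lemma \ref{degrees}, the class of any curve is a positive integral multiple of $\ell$. So every member of $|\cL|$ is reduced and irreducible, and two independent sections of $\cL$ have finitely many common zeroes. A nonzero triple $s\in H^0(\cL)\otimes\CC^3$ can thus vanish on a curve only if it is a tensor of rank one. These tensors have codimension $3N-(N+2)=2N-2$. Hence if $V\subset H^0(\cL)^{\oplus3}$ is general of dimension $n+1$, all its nonzero elements have finite zero sets. Since $n+1\ge3$, it also generates $\cL^{\oplus3}$ at the general point.

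Let $\Phi$ be the Koszul matrix $\CC^3\ra\wedge^2\CC^3$, and consider
$$M_2(s):\CC^3\otimes W_2\lra\wedge^2\CC^3\otimes W_3,\qquad w\longmapsto s\wedge w.$$
The source has dimension $12N$, which is also the noncommutative rank, by Lemma \ref{evaluation}. Suppose that $s\ne0$ and $s\wedge w=0$. Outside the zero set of $s$ we can write $w=hs$ for a unique section $h$ of $\cL\otimes\cP$. As this set is finite, $h$ extends to $Y$. So the kernel of $M_2(s)$ is $sW_1$, of dimension $N$. \qed

\medskip\noindent\emph{Proof of Theorem \ref{main}(2).}
Let $k=a-r$, so that the hypothesis reads $r\ge11k$. If $k\ge3$ then $k+1\le2k-2$, and Proposition \ref{eleven} applies with $N=n=k$. If $k=2$ we use instead the sum of two copies of the Koszul matrix $\CC^3\ra\wedge^2\CC^3$, which has three variables, constant rank $4$ and noncommutative rank $6$. In both cases Proposition \ref{extract} yields a semistable matrix of size $a$ and constant rank $r$ in $k+1$ variables. \qed

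\begin{example}
For every $k\ge2$ there is a semistable space of $12k\times12k$ matrices of constant rank $11k$, of dimension $k+1$.
\end{example}

\subsection{The general case}
To approach the critical ratio $r/a=\frac12$ we need abelian varieties of large dimension.

\medskip\noindent\emph{Proof of Theorem \ref{main}(1).}
The upper bound is \eqref{westwick}. For the lower bound we may suppose that $\eps<\frac12$. Choose $p\geq1$ with $\frac{p+1}{2p+1}<\frac12+\eps$, and let $\Phi$ be the Koszul matrix $\wedge^p\CC^g\ra\wedge^{p+1}\CC^g$, where $g=2p+1$. By \eqref{limit} we can fix $t$ so that the integers
$$u=u_t,\qquad v=t^g\ncrk\Phi=t^g\binom{2p+1}{p}$$
satisfy $u/v<\frac12+\eps$. Then $v-u\ge1$, and
$$\theta:=\frac{u}{v-u}<\theta':=\frac{1+2\eps}{1-2\eps}.$$
The numbers $g,\kappa,u,v$ depend only on $\eps$.

Let $k=a-r$. The hypothesis $r\ge(\frac12+\eps)a$ means that $r\ge\theta'k$. Set
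$$N=\Big\lceil\frac{k}{v-u}\Big\rceil,\qquad n+1=\Big\lfloor\frac N\kappa\Big\rfloor,\qquad\delta=\frac{1}{2\kappa(v-u)}.$$
There is $k_0$, depending only on $\eps$, such that for $k\ge k_0$ we have
$$n+1\ge\max(g,\delta k)\qquad\text{and}\qquad Nu\le\theta k+u\le\theta'k\le r.$$
Proposition \ref{construction} then provides a matrix in $n+1$ variables, of constant rank $Nu\le r$, whose noncommutative rank exceeds its rank by at least $N(v-u)\ge k$. Since $n\le N\le k$, Proposition \ref{extract} gives $\sigma(r,a)\ge n+1\ge\delta k$.

Finally, if $2\le k<k_0$ and $a\ge a_0:=12k_0$, part (2) applies and gives $\sigma(r,a)\ge k+1$. \qed

\subsection{Symmetric and skew-symmetric matrices}
Ilic and Landsberg proved that a space of symmetric $a\times a$ matrices of constant even rank $r\ge2$ has dimension at most $a-r+1$ \cite[Theorem 2.16]{IL}. The examples by which they reach this bound are compression spaces. When the corank is small enough, semistable spaces reach it as well.

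\begin{coro}\label{symmetric}
Let $a$ and $r<a$ be even, with $r\ge11(a-r)+44$. The maximal dimension of a semistable space of symmetric $a\times a$ matrices of constant rank $r$ is exactly $a-r+1$. There is also a semistable space of skew-symmetric matrices of the same size, rank and dimension.
\end{coro}

\proof Let $k=a-r$. Apply Proposition \ref{eleven} with $n=k$ and $N=\frac k2+2$, and note that $11N\le r/2$. Adding tautological blocks as in the proof of Proposition \ref{extract}, we get a matrix $M:V\ra\Hom(A,B)$ in $k+1$ variables, of constant rank $r/2$, with $\ncrk M\ge a/2$. The two matrices
$$\widetilde M=\begin{pmatrix}0&\pm M^T\\ M&0\end{pmatrix}$$
define symmetric, respectively skew-symmetric, forms of constant rank $r$ on $A\oplus B^\vee$. Since $a=r+n$, Lemma \ref{generation} shows that their pullback by a general map $\iota:\CC^a\ra A\oplus B^\vee$ still has constant rank $r$. For a special choice of $\iota$, this pullback is obtained by doubling in the same way a semistable submatrix of $M$ of size $a/2$. It is then semistable by Lemma \ref{ncrk}, hence so is the general pullback. \qed

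\section{Steiner bundles}

In this section $m=n+1$, and $f(c)=e(n,c)-c$. Taking direct sums shows that $f$ is subadditive, and the quotient bundle shows that $f(1)\le n-1$.

\subsection{Existence}
To get sharp constants we replace $\cL^{\oplus2}$ by a rank two bundle whose nonzero sections are all regular.

\begin{prop}\label{upper}
If $c=2m\mu^2$ for a positive integer $\mu$, then $f(c)\le m+\sqrt{8mc}$.
\end{prop}

\proof Let $(Y,\cL)$ be a very general abelian surface of type $(1,2m)$. The sublattice of $\Lambda$ with basis $2\alpha_1,\beta_1,\alpha_2,\beta_2$ defines an \'etale double cover $\pi:Y'\ra Y$. The form $\ell$ takes even values on this sublattice. So $\pi^*\ell=2\ell'$, where $\ell'$ is the class of an ample line bundle $\cL'$ of type $(1,m)$. The bundle $\cR=\pi_*\cL'$ has rank two, and $V=H^0(\cR)$ has dimension $m$.

Suppose that a nonzero $s\in V$ vanishes on a curve $D$. By Lemma \ref{degrees}, $[D]=\nu\ell$ with $\nu\ge1$. Then $s$ gives a nonzero section of $\cL'(-\pi^*D)$, whose class $(1-2\nu)\ell'$ is anti-ample, a contradiction. So $s$ vanishes in codimension two, and its Koszul complex yields an exact sequence
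$$0\ra H^0(\cL^\mu)\stackrel{s}{\lra}H^0(\cL^\mu\otimes\cR)\stackrel{s\wedge}{\lra}H^0(\cL^\mu\otimes\det\cR).$$
On $\PP(V)=\PP^n$ the first map defines a Steiner bundle $\cE$. The second one embeds $\cE$ as a subbundle of a sum of copies of $\cO_{\PP^n}(1)$, so $\cE^\vee(1)$ is globally generated. Finally
$$c_1(\cE)=h^0(\cL^\mu)=2m\mu^2,\qquad e+c=h^0(Y',\pi^*\cL^\mu\otimes\cL')=m(2\mu+1)^2,$$
so that $e-c=m(4\mu+1)=m+\sqrt{8mc}$. \qed

\begin{example}
For $\mu=1$ we get a matrix of size $9m\times8m$ and constant rank $7m$, in $m$ variables. Its Steiner bundle is far from general: $\cE^\vee(1)$ is globally generated although $\chi(\cE^\vee(1))=m^2(7-n)$ is negative for $n\ge8$.
\end{example}

Other values of $c$ are reached by subadditivity.

\begin{coro}\label{allc}
For $c\ge2m$ one has $f(c)\le22\sqrt{mc}$. For $c\ge4m$ one has
$$f(c)\le m+\sqrt{8mc}+54\,m^{3/4}c^{1/4}.$$
\end{coro}

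\proof Let $m'\ge m$. Restricting the bundle with $\mu=1$ from $\PP^{m'-1}$ to $\PP^n$ gives $f(2m')\le5m'$. Adding a copy of $Q$ when $c$ is odd, we deduce that $f(c)\le\frac52c+m\le3c$ for all $c\ge2m$. This proves the first claim for $c<4m$.

For $c\ge4m$, let $\mu\ge1$ be the largest integer such that $c'=c-2m\mu^2$ is at least $2m$. Then $c'<4m(\mu+1)\le8m\mu\le6\sqrt{mc}$, and Proposition \ref{upper} gives
$$f(c)\le m+\sqrt{8mc}+f(c').$$
The bound $f(c')\le3c'\le18\sqrt{mc}$ yields the first claim. Applying that claim to $c'$, we get $f(c')\le22\sqrt{mc'}\le54\,m^{3/4}c^{1/4}$, which yields the second one. \qed

\subsection{A lower bound}
The positivity of Chern classes shows that these bundles are asymptotically optimal.

\begin{prop}\label{lower}
As $n\ra\infty$, one has $f(c)\ge(1-o(1))\,(n+\sqrt{8nc})$, uniformly for $c\ge n$.
\end{prop}

\proof Let $\cE$ be as in \eqref{steiner}, with $\cE^\vee(1)$ globally generated, and let $x=e-c$. Then $\cE(-1)$ is a subbundle of a trivial bundle. The quotient is globally generated, and its total Chern class is
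$$\frac{(1-2h)^c}{(1-h)^{e+c}}=\sum_{j\ge0}d_jh^j,$$
where $h$ is the hyperplane class. Hence $d_j\ge0$ for $j\le n$. Taking the logarithmic derivative of this series, we find $d_0=1$, $d_1=x$ and
$$(j+1)d_{j+1}=(x+3j)d_j-2(c+x+j-1)d_{j-1}.$$
The first vanishing coefficient is therefore followed by a negative one, so $d_j>0$ for $j<n$. In particular $x>0$.

For $1\le j\le n$ let $z_j=jd_j/\big((x+3j-3)d_{j-1}\big)$. Then $z_1=1$, and for $j<n$ the recursion becomes
$$z_{j+1}=1-\frac{\gamma_j}{z_j},\qquad\text{where}\quad\gamma_j=\frac{2j(c+x+j-1)}{(x+3j)(x+3j-3)}\ge\frac{2j(c+x+j)}{(x+3j)^2}.$$
So $0<z_j\le1$ for $j<n$, and $z_n\ge0$. Whenever $\gamma_j\ge\frac14$, we have
$$z_j-z_{j+1}=\frac{(z_j-\frac12)^2+\gamma_j-\frac14}{z_j}\ge\gamma_j-\frac14 .$$
Let $w=\lfloor\sqrt n\rfloor$. Since $z_{n-w}-z_n\le1$, there must be an index $j$ with $n-w\le j<n$ and $\gamma_j\le\frac14+\frac1w$. Using the identity $(x+3j)^2-8j(x+j)=(x-j)^2$, we obtain for this index
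$$8jc\le(x-j)^2+\frac4w(x+3j)^2.$$
With $\eta=2/\sqrt w$, it follows that
$$\sqrt{8jc}\le|x-j|+\eta(x+3j).$$
If $x\le j$, then since $c\ge j$ this implies $\sqrt8\le1+4\eta$, which is false for large $n$. So $x>j$, and
$$(1+\eta)\,x\ge(1-3\eta)\,j+\sqrt{8jc}.$$
Since $\eta\ra0$ and $j/n\ra1$, the proposition follows. \qed

\medskip\noindent\emph{Proof of Theorem \ref{steinertheorem}.}
The first assertion is contained in Corollary \ref{allc}. For the second one, the lower bound is Proposition \ref{lower}. The upper bound is Proposition \ref{upper} when $c=2\mu^2(n+1)$. When $c/n\ra\infty$ it follows from Corollary \ref{allc}, because $m^{3/4}c^{1/4}=o(\sqrt{mc})$. \qed

\begin{thebibliography}{99}

\bibitem{AFRW} M. Aprodu, G. Farkas, C. Raicu and J. Weyman, \emph{Koszul modules with vanishing resonance in algebraic geometry}, Selecta Math. \textbf{30} (2024), no. 24.

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

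\bibitem{BFL} A. Boralevi, D. Faenzi and P. Lella, \emph{Truncated modules and linear presentations of vector bundles}, Int. Math. Res. Not. (2018), 5347--5377.

\bibitem{BFM} A. Boralevi, D. Faenzi and E. Mezzetti, \emph{Linear spaces of matrices of constant rank and instanton bundles}, Adv. Math. \textbf{248} (2013), 895--920.

\bibitem{DHS} O. Debarre, K. Hulek and J. Spandaw, \emph{Very ample linear systems on abelian varieties}, Math. Ann. \textbf{300} (1994), 181--202.

\bibitem{DM} H. Derksen and V. Makam, \emph{On non-commutative rank and tensor rank}, Linear Multilinear Algebra \textbf{66} (2018), 1069--1084.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988), 135--155.

\bibitem{ElH} Ph. Ellia and A. Hirschowitz, \emph{Voie ouest I: g\'en\'eration de certains fibr\'es sur les espaces projectifs et application}, J. Algebraic Geom. \textbf{1} (1992), 531--547.

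\bibitem{EM} Ph. Ellia and P. Menegatti, \emph{Spaces of matrices of constant rank and uniform vector bundles}, Linear Algebra Appl. \textbf{507} (2016), 474--485.

\bibitem{FR} M. Fortin and C. Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), B52f.

\bibitem{IL} B. Ilic and J. M. Landsberg, \emph{On symmetric degeneracy loci, spaces of symmetric matrices of constant rank and dual varieties}, Math. Ann. \textbf{314} (1999), 159--174.

\bibitem{Kol} J. Koll\'ar et al., \emph{Trento examples}, in Classification of irregular varieties (Trento, 1990), Lecture Notes in Math. 1515, Springer, 1992, 134--139.

\bibitem{LM} J. M. Landsberg and L. Manivel, \emph{Equivariant spaces of matrices of constant rank}, arXiv:2212.04228.

\bibitem{LP} R. Lazarsfeld and M. Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. \textbf{182} (2010), 605--633.

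\bibitem{MMR} L. Manivel and R. M. Mir\'o-Roig, \emph{Matrices of linear forms of constant rank from vector bundles on projective spaces}, arXiv:2304.08055.

\bibitem{MaMR} S. Marchesi and R. M. Mir\'o-Roig, \emph{Characterization of linear spaces of matrices of constant rank from syzygy bundles}, arXiv:2501.15635.

\bibitem{Mat} A. Mattuck, \emph{Cycles on abelian varieties}, Proc. Amer. Math. Soc. \textbf{9} (1958), 88--98.

\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, \emph{Vector bundles on complex projective spaces}, Progress in Math. 3, Birkh\"auser, 1980.

\bibitem{Syl} J. Sylvester, \emph{On the dimension of spaces of linear transformations satisfying rank conditions}, Linear Algebra Appl. \textbf{78} (1986), 1--10.

\bibitem{Voi} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

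\bibitem{Wes} R. Westwick, \emph{Spaces of matrices of fixed rank}, Linear Multilinear Algebra \textbf{20} (1987), 171--174.

\bibitem{Yang} F. Yang, \emph{The Eisenbud--Huneke--Ulrich conjecture and bounds on minimal generators}, arXiv:2609.12302.

\end{thebibliography}

\end{document}
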